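\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{assumption}{Assumption}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Apolar}{Apolar}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Classifying general local Artinian Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every characteristic, the embedding dimensions and socle degrees for which a general local Artinian Gorenstein algebra is isomorphic to its associated graded algebra. This proves a conjecture of Jelisiejew. In characteristic zero or larger than the socle degree we classify the general algebras in all remaining cases. We give a unique normal form, count the moduli and automorphisms, and find exactly which terms of the dual socle generator can be discarded. The main tool is the Alexander--Hirschowitz theorem.
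\end{abstract}
{\small\textbf{MSC classes:} 13H10 (Primary), 13N10, 14N07 (Secondary)}

\tableofcontents

\section{Introduction}

Let $k$ be an infinite field. A local Artinian Gorenstein $k$-algebra with residue field $k$ has \emph{type} $(n,d)$ if its embedding dimension is $n$ and its socle degree is $d$. We assume $d\geq 2$. Such an algebra is the apolar algebra $\Apolar(f)=S/\Ann(f)$ of a polynomial $f$ of degree $d$. Here $S=k[[\alpha_1,\dots,\alpha_n]]$ acts by contraction $\hook$ on the divided power ring $P$ in $x_1,\dots,x_n$. A \emph{general} algebra of type $(n,d)$ is one with $f$ in a suitable non-empty Zariski open subset of $P_{\leq d}$. It is \emph{compressed} \cite{Ia}: its Hilbert function is $\min(s_i,s_{d-i})$, where
\[
 s_i=\binom{n-1+i}{i}\quad (i\geq0),\qquad s_{-1}=0 .
\]
An algebra $A$ is \emph{canonically graded} if $A\simeq\gr A$. We study two problems.
\begin{enumerate}
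\item For which types is a general algebra canonically graded?
\item When it is not, what are its invariants?
\end{enumerate}

Elias and Rossi \cite{ER1,ER2} showed in characteristic zero that compressed algebras with $d\leq4$ are canonically graded, and that this fails for $d=5$. Jelisiejew \cite[\S3.2]{J} proved, in characteristic zero or larger than $d$, that a compressed algebra satisfies
\begin{equation}\label{eq:old}
 \Apolar(f)\simeq\Apolar(f_{\geq\lfloor d/2\rfloor+2}),
\end{equation}
where $f_{\geq m}$ is the sum of the components of $f$ of degree at least $m$. He also conjectured the answer to the first problem in characteristics other than $2,3,5$ \cite[Conjecture~1.2]{J}. He proved that his list is necessary in characteristic zero, supported the cases $d=5,6$ by a machine computation, and asked for a proof without a computer. That gradedness must fail in general for dimension reasons is also noted in \cite[\S2.3]{IM}.

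Our results are as follows.
\begin{enumerate}
\item We prove the conjecture and settle the three characteristics it leaves out.

\begin{thm}\label{main:graded}
Let $k$ be an infinite field of any characteristic. A general algebra of type $(n,d)$ is canonically graded if and only if one of the following holds:
\begin{enumerate}
\item $n=1$ or $d\leq4$,
\item $d=5$, $n\leq6$ and $\operatorname{char}k\neq2$,
\item $d=6$ and $n=2$.
\end{enumerate}
\end{thm}

\item We classify general algebras of all other types. \emph{In Theorems~\ref{main:normal}--\ref{main:trunc} we assume that $n\geq2$, $d\geq3$, and that $k$ is algebraically closed of characteristic zero or larger than $d$.} The types missing from the list above are then those with $s_{d-1}>ns_2$. For $F\in P_d$ and $G\in P_{d-1}$ put
\begin{equation}\label{eq:TW}
 T_j(F)=S_{d-j}\hook F+\sum_i x_i\cdot(S_{d-j+1}\hook F),\qquad
 W_j(F,G)=T_j(F)+S_{d-j-1}\hook G .
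\end{equation}
These are subspaces of $P_j$. Put also
\[
 c_e=s_{d-e}-ns_{e+1}-s_{e-1}\qquad(0\leq e\leq d).
\]

\begin{thm}\label{main:normal}
Suppose that $s_{d-1}>ns_2$ and let $(F,G)$ be general. For $0\leq j\leq d-2$ choose a complement $N_j$ of $W_j(F,G)$ in $P_j$, and let $N=\bigoplus N_j$. Then $\dim N_j=\max(c_{d-j},0)$, and the following hold.
\begin{enumerate}
\item The algebras $\Apolar(F+G+h)$, $h\in N$, are pairwise non-isomorphic.
\item Let $f'\in P_{\leq d}$ have components $F',G'$ in degrees $d,d-1$. Then $\Apolar(f')$ is isomorphic to one of these algebras if and only if some $\gamma\in\GL_n$ satisfies $\gamma F'=F$ and $\gamma G'\in k^*G+T_{d-1}(F)$.
\item These algebras have unipotent automorphism groups. In particular they admit no non-trivial $\mathbb Z$-grading.
\end{enumerate}
\end{thm}

So such an algebra is described by a form $F$ up to linear equivalence, a point of $\mathbb P(P_{d-1}/T_{d-1}(F))$, and a vector in $N$.

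\item We compute the \emph{number of moduli} $\mu(n,d)$, that is, the codimension in $P_{\leq d}$ of the set of polynomials giving a fixed general algebra.

\begin{thm}\label{main:dim}
We have
\[
 \mu(n,d)=\sum_{e=0}^{d}\max(c_e,0).
\]
A general algebra $A$ of type $(n,d)$ satisfies
\[
 \dim\Aut(A)=(n+1)\dim_kA-n-\binom{n+d}{n}+\mu(n,d).
\]
The polynomials of degree $d$ with canonically graded apolar algebra form a subset of $P_{\leq d}$ of codimension $\sum_{e=1}^d\max(s_{d-e}-ns_{e+1},0)$.
\end{thm}

\item We find the optimal form of \eqref{eq:old}, both for general algebras and for the class of all compressed algebras.

\begin{thm}\label{main:trunc}
\leavevmode
\begin{enumerate}
\item Let $1\leq m\leq d-1$ and let $f\in P_{\leq d}$ be general. Then $\Apolar(f)\simeq\Apolar(f_{\geq m})$ if and only if $s_{m-1}\leq ns_{d-m+2}+s_{d-m}$.
\item For all $n\geq2$ and $d\geq5$ there is a compressed algebra $\Apolar(f)$ of type $(n,d)$ which is not isomorphic to $\Apolar(f_{\geq\lfloor d/2\rfloor+3})$.
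\end{enumerate}
\end{thm}

The inequality in (a) reads $m\leq(3d+7)/4$ for $n=2$ and $m\leq(2d+5)/3$ for $n=3$. For fixed $n$ and $d\to\infty$, the best ratio $m/d$ tends to $\lambda/(1+\lambda)>1/2$, where $\lambda=(n+1)^{1/(n-1)}$.
\end{enumerate}

We work in the framework of \cite{Em,J}, where isomorphism classes are orbits of a group $\GG$. The spaces $T_j(F)$ and their equations come from \cite{J}, and the corresponding matrices appear in \cite{ER2}. We add two observations.

First, if $F$ is a sum of exactly $s_{d-j+1}$ general powers, then $T_j(F)$ is orthogonal to the forms singular at the corresponding points. The Alexander--Hirschowitz theorem then gives its dimension. Specialising to sums of powers, and relating these to double points, are classical techniques; see \cite{Ia,IK}.

Second, multiples of the Euler derivation give elements of $\GG$ which fix $F$ but move $F+G$. They produce the extra summand in $W_j(F,G)$, and we show that for general $(F,G)$ there are no further contributions.

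Section~\ref{sec:prelim} develops these tools and Section~\ref{sec:appl} proves the theorems. We leave two questions open.
\begin{enumerate}
\item What is the number of moduli in characteristic $0<p\leq d$? The formula of Theorem~\ref{main:dim} can fail there, see Example~\ref{ex:two}.
\item What is the analogue of Theorem~\ref{main:graded} for level algebras?
\end{enumerate}

\section{Preliminaries and theoretical results}\label{sec:prelim}

In this section $k$ is an infinite field of characteristic $p\geq0$.

\subsection{The rings $S$ and $P$ and the group $\GG$}

Let $\mm$ be the maximal ideal of $S$, let $S_j$ be the space of forms of degree $j$, and let $\partial_i=\partial/\partial\alpha_i$. We have $P=\bigoplus P_j$, where $P_j$ is dual to $S_j$ and the divided monomials in the $x_i$ are dual to the monomials in the $\alpha_i$. Contraction is defined by $\ip{\tau}{\sigma\hook f}=\ip{\tau\sigma}{f}$, and multiplication by $x_i$ is the transpose of $\partial_i$. We write $f_j$ for the component of $f$ in $P_j$.

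For $a\in k^n$ let $a^{[j]}\in P_j$ be evaluation at $a$. Then
\begin{equation}\label{eq:powers}
 \tau\hook a^{[j]}=\tau(a)\,a^{[j-i]}\qquad(\tau\in S_i,\ i\leq j).
\end{equation}
No non-zero form vanishes on all of $k^n$. Hence $r$ general points impose $\min(r,\dim V)$ conditions on a given subspace $V\subseteq S_j$. In particular $a_1^{[j]},\dots,a_r^{[j]}$ are linearly independent if $r\leq s_j$ and the points are general.

Let $\GG$ be the group of operators on $P$ which are transposes of the maps $\sigma\mapsto u\varphi(\sigma)$, where $u\in S^*$ and $\varphi\in\Aut(S)$. The following is \cite[\S2.3]{J}, after \cite{Em}. It is proved by lifting isomorphisms to $S$, which works over any field.

\begin{prop}\label{prop:orbits}
The algebras $\Apolar(f)$ and $\Apolar(f')$ are isomorphic if and only if $f'\in\GG f$.
\end{prop}

For $e\geq1$ let $\GG_e$ be the subgroup given by $u-1\in\mm^e$ and $\varphi(\alpha_i)-\alpha_i\in\mm^{e+1}$ for all $i$. Put $\GG^+=\GG_1$. Then $\GG=\GG^+\rtimes(\GL_n\times k^*)$. The second factor preserves each $P_j$, while $\GG^+$ preserves top degree forms. When counting dimensions we replace $S$ by $S/\mm^{d+1}$, so that these groups become linear algebraic groups.

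\subsection{Initial parts and Euler elements}

For $e\geq0$ let $\lie_e=S_e\oplus S_{e+1}^{\oplus n}$. An element $\xi=(w;\delta_1,\dots,\delta_n)\in\lie_e$ acts on $S$ as $\sigma\mapsto w\sigma+\sum\delta_i\partial_i\sigma$. Its transpose is
\[
 \xi h=w\hook h+\sum_i x_i\cdot(\delta_i\hook h),
\]
which maps $P_m$ to $P_{m-e}$. So for $F\in P_d$ definition~\eqref{eq:TW} says that $T_j(F)=\lie_{d-j}F$.

The \emph{initial part} of $g\in\GG_e$ is the element of $\lie_e$ formed by the degree $e$ component of $u-1$ and the degree $e+1$ components of the series $\varphi(\alpha_i)-\alpha_i$.

\begin{lem}\label{lem:initial}
Let $e\geq1$. Taking initial parts is a surjective homomorphism $\GG_e\to\lie_e$ with kernel $\GG_{e+1}$. If $g\in\GG_e$ has initial part $\xi$ and $h\in P_{\leq m}$, then
\[
 gh\equiv h+\xi h_m\pmod{P_{<m-e}}.
\]
\end{lem}
\begin{proof}
For $\sigma\in S_j$, expanding gives $u\varphi(\sigma)\equiv\sigma+\xi\sigma\pmod{\mm^{j+e+1}}$. Transposing gives the congruence. The same formula shows that initial parts add under composition. The image and the kernel are clear from the definition.
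\end{proof}

Fix $d$. For $\rho\in S_e$ define the \emph{Euler element}
\[
 \theta_\rho=\bigl(-(d-e)\rho;\ \rho\alpha_1,\dots,\rho\alpha_n\bigr)\in\lie_e .
\]
The map $\rho\mapsto\theta_\rho$ is injective. By Euler's formula $\theta_\rho$ acts on $S_j$ as multiplication by $(j+e-d)\rho$. Therefore
\begin{equation}\label{eq:euler}
 \theta_\rho F=0\quad(F\in P_d),\qquad \theta_\rho G=-\rho\hook G\quad(G\in P_{d-1}).
\end{equation}

\begin{lem}\label{lem:euler}
Let $1\leq e\leq d$ and $\rho\in S_e$. There is an element $g_\rho\in\GG_e$ with initial part $\theta_\rho$ which fixes every $F\in P_d$. For $f\in P_{\leq d}$ it satisfies
\[
 g_\rho f\equiv f-\rho\hook f_{d-1}\pmod{P_{<d-e-1}}.
\]
\end{lem}
\begin{proof}
Define $\varphi(\alpha_i)=(1+\rho)\alpha_i$ and $v=\sum_{0\leq l\leq d/e}\binom{d-le}{l}\rho^l$. For $\sigma\in S_j$ and $F\in P_d$ we have
\[
 \ip{\varphi(\sigma)}{F}=\ip{(1+\rho)^j\sigma}{F}=\ip{v\sigma}{F},
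\]
since only the term $\rho^l$ with $j+le=d$ contributes. Hence the transpose $g_\rho$ of $\sigma\mapsto\varphi(v^{-1}\sigma)$ fixes $F$. As $\varphi(v^{-1})\equiv1-(d-e)\rho\pmod{\mm^{e+1}}$, its initial part is $\theta_\rho$. The congruence follows from \eqref{eq:euler} and Lemma~\ref{lem:initial} applied to $f-f_d$.
\end{proof}

\subsection{Tangent spaces and double points}

Let $F\in P_d$ and $0\leq j\leq d$. Directly from the definition, the orthogonal of $T_j(F)$ in $S_j$ is
\begin{equation}\label{eq:K}
 K_j(F)=\{\sigma\in S_j\mid\sigma\hook F=0\text{ and }(\partial_i\sigma)\hook F=0\text{ for all }i\},
\end{equation}
as in \cite[\S2.3]{J}. By the Leibniz rule $S_1K_j(F)\subseteq K_{j+1}(F)$ for $j<d$. Since $S$ is a domain,
\begin{equation}\label{eq:mono}
 K_j(F)=0\ \Longrightarrow\ K_i(F)=0\quad\text{for all }i\leq j.
\end{equation}

We use the following theorem. It is stated in \cite{AH} over any infinite field; see \cite{BO} for an exposition in characteristic zero.

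\begin{thm}[Alexander--Hirschowitz]\label{thm:AH}
Let $j\geq1$ and $n\geq2$. The forms in $S_j$ which vanish, together with their first partial derivatives, at $r$ general points of $\mathbb P^{n-1}$ form a subspace of codimension $\min(s_j,nr)$, except when $j=2$ and $2\leq r\leq n-1$, or when
\[
 (n,j,r)\in\{(3,4,5),\ (4,4,9),\ (5,4,14),\ (5,3,7)\}.
\]
\end{thm}

\begin{prop}\label{prop:rank}
Let $n\geq2$, $0\leq j\leq d$ and $e=d-j$. Every $F\in P_d$ satisfies $\dim T_j(F)\leq ns_{e+1}$. Suppose that $j=0$ or that $j$ is invertible in $k$. Then a general pair $(F,G)\in P_d\times P_{d-1}$ satisfies
\begin{align*}
 \dim T_j(F)&=\min(s_j,\ ns_{e+1}),\\
 \dim W_j(F,G)&=\min(s_j,\ ns_{e+1}+s_{e-1})\qquad\text{if }e\geq1.
\end{align*}
\end{prop}
\begin{proof}
The space $\lie_e$ has dimension $s_e+ns_{e+1}$, and by \eqref{eq:euler} an $s_e$-dimensional subspace of it kills $F$. This proves the first claim and the inequalities $\leq$ in both formulas. Rank is lower semicontinuous, so it suffices to find one pair for which equality holds. For $j=0$ any $F\neq0$ will do, so let $j\geq1$.

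Take $r=s_{e+1}$ general points $a_1,\dots,a_r$ and put $F=\sum_l a_l^{[d]}$. For $\sigma\in S_j$, formula \eqref{eq:powers} gives
\[
 (\partial_i\sigma)\hook F=\sum_l(\partial_i\sigma)(a_l)\,a_l^{[e+1]},\qquad
 \sigma\hook F=\sum_l\sigma(a_l)\,a_l^{[e]}.
\]
The $a_l^{[e+1]}$ are linearly independent. So if $\sigma\in K_j(F)$, then all partials of $\sigma$ vanish at all $a_l$. By Euler's formula so does $\sigma$, because $j$ is invertible. Conversely, these vanishings imply $\sigma\in K_j(F)$. Thus $K_j(F)$ is exactly the space of Theorem~\ref{thm:AH}.

No exception occurs. Indeed $r\geq n$, and for $n=3,4,5$ the possible values of $r=s_{e+1}$ begin with $3,6$, with $4,10$, and with $5,15$ respectively. This proves the first formula.

Now let $e\geq1$. The orthogonal of $W_j(F,G)$ is $\{\sigma\in K_j(F)\mid\sigma\hook G=0\}$. Keep $F$ fixed and take $G=\sum_l b_l^{[d-1]}$ for $s_{e-1}$ general points $b_l$. Then $\sigma\hook G=\sum_l\sigma(b_l)b_l^{[e-1]}$ is zero if and only if $\sigma$ vanishes at all $b_l$. These points impose $\min(s_{e-1},\dim K_j(F))$ conditions on $K_j(F)$, which gives the second formula.
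\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Canonically graded algebras in arbitrary characteristic}

Here $k$ is still an arbitrary infinite field. We first reduce Theorem~\ref{main:graded} to a linear condition in a single degree.

\begin{prop}\label{prop:criterion}
Let $0\neq F\in P_d$ and $f\in F+P_{<d}$.
\begin{enumerate}
\item The algebra $\Apolar(f)$ is canonically graded if and only if $f\in\GG^+F$. In that case $f_{d-1}\in T_{d-1}(F)$.
\item If $K_{d-1}(F)=0$, then $\GG^+F=F+P_{<d}$.
\item A general algebra of type $(n,d)$ is canonically graded if and only if $K_{d-1}(F')=0$ for some $F'\in P_d$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The algebra is canonically graded exactly when it is isomorphic to the apolar algebra of a form of degree $d$. By Proposition~\ref{prop:orbits} this means that $f\in\GG P_d=\GG^+P_d$. Since $\GG^+$ preserves top degree forms, this is equivalent to $f\in\GG^+F$. The second claim follows from Lemma~\ref{lem:initial}.

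(2) By \eqref{eq:mono} we have $T_j(F)=P_j$ for all $j<d$. Lemma~\ref{lem:initial} then lets us remove the components of $f$ of degrees $d-1,d-2,\dots,0$ in turn.

(3) The condition $K_{d-1}(F')=0$ is open, so one direction follows from (1) and (2). Suppose that it never holds. A non-empty open subset of $P_{\leq d}$ meets some $F'+P_{<d}$, with $F'\neq0$, in a dense subset. It therefore contains an $f$ with $f_d=F'$ and $f_{d-1}\notin T_{d-1}(F')$. By (1), $\Apolar(f)$ is not canonically graded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:graded}]
If $n=1$ or $d=2$, then $F=\sum x_i^{[d]}$ has $K_{d-1}(F)=0$. So let $n\geq2$ and $d\geq3$. By Propositions~\ref{prop:rank} and~\ref{prop:criterion}, the inequality
\begin{equation}\label{eq:ineq}
 s_{d-1}\leq ns_2
\end{equation}
is necessary in every characteristic, and it is sufficient if $d-1$ is invertible in $k$. It holds for $d\leq4$, as $s_3=s_2(n+2)/3$. Further,
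\[
 s_4-ns_2=\frac{s_2}{12}(n-1)(n-6),\qquad s_5-ns_2=\frac{s_2}{60}(n-1)(n-2)(n+12).
\]
So it holds for $d=5$ exactly when $n\leq6$, and for $d=6$ exactly when $n=2$. For $d\geq7$ it fails, since $s_{d-1}>s_5\geq ns_2$. It remains to treat the cases where \eqref{eq:ineq} holds and $p$ divides $d-1$.

\emph{The case $(d,p)=(5,2)$.} The monomials $\alpha_i^2\alpha_l^2$ span a space of dimension $s_2$, and all their partials are zero. For any $F$, the map $\sigma\mapsto\sigma\hook F$ sends this space to $P_1$, which has dimension $n<s_2$. Its kernel is non-zero and lies in $K_4(F)$. So a general algebra is not canonically graded.

\emph{The cases $(d,p)=(3,2),\,(4,3),\,(6,5)$.} Here $p=d-1$. Let $E\subseteq S_p$ be the span of $\alpha_1^p,\dots,\alpha_n^p$. It consists of the forms of degree $p$ whose partials are all zero. Consider two open conditions on $F$:
\begin{enumerate}
\item[(i)] the map $S_p/E\to P_2^{\oplus n}$, $\sigma\mapsto((\partial_i\sigma)\hook F)_i$, is injective;
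\item[(ii)] the map $E\to P_1$, $\sigma\mapsto\sigma\hook F$, is injective.
\end{enumerate}
Together they imply $K_{d-1}(F)=0$. So it suffices to satisfy each of them separately. Condition (ii) holds for $F=\sum x_i^{[d]}$.

For $d=3,4$ let $F=\sum_l a_l^{[d]}$ with $s_{d-2}$ general points $a_l$. Since $s_{d-2}\leq s_2$, the $a_l^{[2]}$ are independent. So a form of degree $d-2$ killing $F$ vanishes at all $a_l$, and is zero. This gives (i).

For $d=6$ we have $n=2$, and we take $F=x_1^{[3]}x_2^{[3]}$. The quartics killing $F$ are spanned by $\alpha_1^4$ and $\alpha_2^4$. Suppose that $\sigma\in S_5$ contains a monomial $\alpha_1^a\alpha_2^b$ with $a,b\geq1$. By symmetry we may assume $2\leq a\leq4$. Then $\partial_1\sigma$ contains the mixed monomial $\alpha_1^{a-1}\alpha_2^b$, so it does not kill $F$. This gives (i).
\end{proof}

\subsection{Normal forms and moduli}

\begin{assumption}
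From now on, except in Example~\ref{ex:two}, we assume that $n\geq2$, $d\geq3$, and that $k$ is algebraically closed of characteristic zero or larger than $d$.
\end{assumption}

Then $P_d$ is isomorphic, as a representation of $\GL_n$, to the space of ordinary forms of degree $d$. For $d\geq5$, only scalar matrices preserve the line spanned by a general form. For $n\geq3$ see \cite[\S11.8]{KS} and \cite{Po}. For $n=2$ this is the classical fact that a general set of $d\geq5$ points of $\mathbb P^1$ has trivial stabiliser.

Call $(F,G)$ \emph{good} if the formulas of Proposition~\ref{prop:rank} hold for all $j$ and, when $d\geq5$, only scalar matrices preserve $kF$. A general pair is good. For a good pair, $W_{d-e}(F,G)$ has codimension $\max(c_e,0)$ in $P_{d-e}$. Note that the sequence $c_e$ is strictly decreasing.

For $f$ of degree $d$ and $0\leq j<d$ put
\[
 H_j=\{g\in\GG^+\mid gf-f\in P_{\leq j}\},\qquad L_j(f)=\{(gf-f)_j\mid g\in H_j\}.
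\]
Each $H_j$ is a closed subgroup, and $H_{d-1}=\GG^+$. The identity $gg'f-f=g(g'f-f)+(gf-f)$ shows that $g\mapsto(gf-f)_j$ is a homomorphism $H_j\to P_j$. Its kernel is $H_{j-1}$, where $H_{-1}$ denotes the stabiliser of $f$ in $\GG^+$. Hence
\begin{equation}\label{eq:dimorbit}
 \dim\GG^+f=\sum_{j<d}\dim L_j(f).
\end{equation}
Under the Assumption, the description of top degree forms of orbits in \cite[\S3.1]{J} states that
\begin{equation}\label{eq:tdf}
 L_j(F)=T_j(F)\qquad\text{for every non-zero }F\in P_d\text{ and }j<d.
\end{equation}
We now compute $L_j(f)$ for general inhomogeneous $f$.

\begin{prop}\label{prop:key}
Let $(F,G)$ be good and $f\in F+G+P_{\leq d-2}$. Then $L_{d-1}(f)=T_{d-1}(F)$, and $L_j(f)=W_j(F,G)$ for $j\leq d-2$.
\end{prop}
\begin{proof}
The first claim is immediate from Lemma~\ref{lem:initial}. Let $j\leq d-2$ and $e=d-j$. Suppose that $1\leq i\leq d-1$, that $\rho\in S_i$, and that $g'\in\GG_{i+1}$ has initial part $\xi'$. Lemmas~\ref{lem:initial} and~\ref{lem:euler} give
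\begin{equation}\label{eq:two}
 g'g_\rho f\equiv f+\xi'F-\rho\hook G\pmod{P_{<d-i-1}}.
\end{equation}
Taking $i=e-1$ shows that $W_j(F,G)\subseteq L_j(f)$.

For the other inclusion we may assume $W_j(F,G)\neq P_j$. Then $c_i>0$ for all $i\leq e$. So for $1\leq i\leq e$ the map
\[
 \Lambda_i\colon\lie_i\oplus S_{i-1}\to P_{d-i},\qquad(\xi,\tau)\mapsto\xi F-\tau\hook G,
\]
has rank $ns_{i+1}+s_{i-1}$. Its kernel has dimension $s_i$, and by \eqref{eq:euler} it equals $\{(\theta_\rho,0)\mid\rho\in S_i\}$.

Let $g\in H_j$. Suppose that $g\in\GG_i$ for some $1\leq i\leq e-1$; this is true for $i=1$. Let $\xi$ be the initial part of $g$. Since $d-i>j$, we have $\xi F=(gf-f)_{d-i}=0$. Hence $\xi=\theta_\rho$ for some $\rho\in S_i$, and $g=g'g_\rho$ with $g'\in\GG_{i+1}$. By \eqref{eq:two},
\[
 (gf-f)_{d-i-1}=\Lambda_{i+1}(\xi',\rho),
\]
where $\xi'$ is the initial part of $g'$.

If $i<e-1$, the left side is zero. This forces $\rho=0$, so $g\in\GG_{i+1}$, and we repeat the argument with $i+1$ in place of $i$. When we reach $i=e-1$, the same equality says that $(gf-f)_j\in W_j(F,G)$.
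\end{proof}

\begin{lem}\label{lem:rigid}
Suppose that $s_{d-1}>ns_2$ and that $(F,G)$ is good. If $g\in\GG$ maps some element of $F+G+P_{\leq d-2}$ into $F+G+P_{\leq d-2}$, then $g\in\GG^+$.
\end{lem}
\begin{proof}
We have $d\geq5$ and $c_1\geq0$. The latter gives $\dim W_{d-1}(F,G)=\dim T_{d-1}(F)+1$, so $G\notin T_{d-1}(F)$. Write $g=g^+\cdot\lambda\gamma$ with $g^+\in\GG^+$, $\lambda\in k^*$ and $\gamma\in\GL_n$. Comparing top degree forms gives $\lambda\gamma F=F$. Hence $\gamma$ acts on $P_1$ as a scalar $\nu$, and $\lambda=\nu^{-d}$. In degree $d-1$, Lemma~\ref{lem:initial} gives $\nu^{-1}G\equiv G$ modulo $T_{d-1}(F)$. Thus $\nu=\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:normal}]
Let $(F,G)$ be good. The dimension of $N_j$ is given by Proposition~\ref{prop:rank}.

(a) Suppose that $g(F+G+h)=F+G+h'$ with $g\in\GG$ and distinct $h,h'\in N$. By Lemma~\ref{lem:rigid}, $g\in\GG^+$. Let $j=\deg(h'-h)$. By Proposition~\ref{prop:key} the top degree form of $h'-h$ lies in $W_j(F,G)\cap N_j=0$, a contradiction.

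(b) Suppose that $g^+\lambda\gamma f'=F+G+h$, with $g^+,\lambda,\gamma$ as in the proof of Lemma~\ref{lem:rigid}. Then $\lambda\gamma F'=F$ and $\lambda\gamma G'\in G+T_{d-1}(F)$. Multiplying $\gamma$ by a $d$-th root of $\lambda$ gives a matrix as required.

Conversely, suppose that $\gamma F'=F$ and $\gamma G'\in\nu G+T_{d-1}(F)$ with $\nu\in k^*$. Apply $\gamma$ to $f'$, and then the element of $\GL_n\times k^*$ acting on $P_j$ by $\nu^{j-d}$. By Lemma~\ref{lem:initial}, an element of $\GG^+$ moves the result into $F+G+P_{\leq d-2}$. Now for $j=d-2,\dots,0$ in turn, Proposition~\ref{prop:key} lets us move the component of degree $j$ into $N_j$ without changing the higher components.

(c) Let $f=F+G+h$ and $A=\Apolar(f)$. An automorphism of $A$ lifts to some $\varphi\in\Aut(S)$ preserving $\Ann(f)$. The transpose of $\varphi$ sends $f$ to another generator of $S\hook f$. So for a suitable unit $u$, the element of $\GG$ given by $(u,\varphi)$ fixes $f$. By Lemma~\ref{lem:rigid}, $\varphi$ is the identity on $\mm/\mm^2$. Therefore $\Aut(A)$ acts trivially on $\gr A$, and it is unipotent. A non-trivial $\mathbb Z$-grading would give a non-trivial torus in $\Aut(A)$.
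\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:dim}]
Let $(F,G)$ be good and $f\in F+G+P_{\leq d-2}$. By Proposition~\ref{prop:orbits}, we must find the codimension of $\GG f$. Note that $c_0=s_d-n^2\geq s_3-n^2=n(n-1)(n-2)/6\geq0$.

Suppose that $s_{d-1}\leq ns_2$. Then $c_e<0$ for $e\geq1$. Proposition~\ref{prop:criterion} gives $\GG f=\GL_nF+P_{<d}$. The orbit $\GL_nF$ has dimension $n^2$, because its tangent space contains $T_d(F)$, which has dimension $n^2$. So the codimension is $c_0$, as claimed.

Suppose that $s_{d-1}>ns_2$, so that $c_1\geq0$. By Lemma~\ref{lem:rigid} the stabiliser of $f$ lies in $\GG^+$. Hence $\dim\GG f=n^2+1+\dim\GG^+f$. By \eqref{eq:dimorbit} and Proposition~\ref{prop:key} the codimension is
\[
 (s_d-n^2-1)+(s_{d-1}-ns_2)+\sum_{e\geq2}\max(c_e,0)=\sum_{e\geq0}\max(c_e,0).
\]

Next let $A=S/I=\Apolar(f)$, and put $\ell=\dim_kA$ and $M=\binom{n+d}{n}=\dim S/\mm^{d+1}$. The truncated group $\GG$ has dimension $(n+1)M-n$, and $\GG f$ has dimension $M-\mu(n,d)$. So the stabiliser of $f$ has dimension $nM-n+\mu(n,d)$. As in the proof of Theorem~\ref{main:normal}(c), it maps onto $\Aut(A)$. The kernel is given by $u-1\in I$ and $\varphi(\alpha_i)-\alpha_i\in I$ for all $i$. Since $I\subseteq\mm^2$, it has dimension $(n+1)(M-\ell)$. Subtracting gives the formula for $\dim\Aut(A)$.

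Finally, by Proposition~\ref{prop:criterion} the polynomials with canonically graded apolar algebra form the irreducible constructible set $\GG^+(P_d\setminus\{0\})$. The map $f\mapsto f_d$ sends it onto $P_d\setminus\{0\}$ with fibres $\GG^+F$. By \eqref{eq:dimorbit}, \eqref{eq:tdf} and Proposition~\ref{prop:rank}, a general fibre has codimension $\sum_{e=1}^d\max(s_{d-e}-ns_{e+1},0)$ in $F+P_{<d}$.
\end{proof}

\subsection{Compressed algebras and truncation}

\begin{proof}[Proof of Theorem~\ref{main:trunc}]
(a) The inequality says that $c_{d-m+1}\leq0$. Put $F=f_d$ and $G=f_{d-1}$; we may assume that this pair is good. If the inequality holds, then $W_j(F,G)=P_j$ for all $j\leq m-1$. Proposition~\ref{prop:key} then lets us remove the components of degrees $m-1,\dots,0$ in turn.

If it fails, then $c_1>0$ and $W_{m-1}(F,G)\neq P_{m-1}$. Since $m-1\leq d-2$, a general $f$ has $f_{m-1}\notin W_{m-1}(F,G)$. Suppose that $gf=f_{\geq m}$ for some $g\in\GG$. Lemma~\ref{lem:rigid} gives $g\in\GG^+$. Then $-f_{m-1}\in L_{m-1}(f)=W_{m-1}(F,G)$, a contradiction.

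(b) Let $t=\lfloor d/2\rfloor$, so that $t+3\leq d$. We first construct $F\in P_d$ with
\begin{equation}\label{eq:special}
 \alpha_1^{t+1}\hook F=0,\qquad\Ann(F)\cap S_t=0.
\end{equation}
Let $s_i'$ be the number of monomials of degree $i$ in $\alpha_2,\dots,\alpha_n$. Choose nested sets $\Gamma_0\supseteq\Gamma_1\supseteq\dots\supseteq\Gamma_t$ of general points of the hyperplane $\alpha_1=0$, with $|\Gamma_i|=s'_{t-i}$. For $a\in\Gamma_0$ let $w(a)$ be the largest $i\leq t$ with $a\in\Gamma_i$. Put
\[
 F=\sum_{a\in\Gamma_0}x_1^{[w(a)]}\,a^{[d-w(a)]}.
\]
The first condition in \eqref{eq:special} is clear. For the second, write $\sigma\in S_t$ as $\sum_i\alpha_1^i\sigma_i$, where $\sigma_i$ is a form of degree $t-i$ in $\alpha_2,\dots,\alpha_n$. For $0\leq l\leq t$, the coefficient of $x_1^{[l]}$ in $\sigma\hook F$ is
\[
 \sum_{a\in\Gamma_l}\sigma_{w(a)-l}(a)\,a^{[d-t-l]}.
\]
The powers in this sum are independent, because $|\Gamma_l|=s'_{t-l}\leq s'_{d-t-l}$. So $\sigma\hook F=0$ implies that $\sigma_i(a)=0$ whenever $i\leq w(a)$. Then $\sigma_i$ vanishes on $\Gamma_i$, and hence $\sigma_i=0$. This proves \eqref{eq:special}.

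By \eqref{eq:special} and the symmetry of its Hilbert function, $\Apolar(F)$ is compressed. Let $f=F+x_1^{[t+2]}$. The algebra $\Apolar(F)$ is a quotient of $\gr\Apolar(f)$, and it has the largest length possible for its type \cite{Ia}. So $\Apolar(f)$ is compressed too.

We have $f_{\geq t+3}=F$. If $\Apolar(f)\simeq\Apolar(F)$, then $f\in\GG^+F$ by Proposition~\ref{prop:criterion}, and $x_1^{[t+2]}\in T_{t+2}(F)$ by \eqref{eq:tdf}. But $\alpha_1^{t+2}\in K_{t+2}(F)$ by \eqref{eq:special}, and $\ip{\alpha_1^{t+2}}{x_1^{[t+2]}}=1$. This is a contradiction.
\end{proof}

For $(n,d)=(2,5)$ this recovers, up to swapping the variables, the example in \cite{ER2} and \cite[\S3.2]{J}.

\subsection{Further examples}

\begin{example}[small types]
Theorem~\ref{main:dim} gives the following values.
\begin{center}
\begin{tabular}{@{}lcccccc@{}}
type $(n,d)$ & $(2,7)$ & $(2,8)$ & $(2,12)$ & $(3,6)$ & $(3,9)$ & $(7,5)$\\ \midrule
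moduli of graded algebras, $s_d-n^2$ & 4 & 5 & 9 & 19 & 46 & 413\\
all moduli, $\mu(n,d)$ & 4 & 6 & 15 & 21 & 75 & 426\\
codimension of the canonically graded set & 1 & 2 & 9 & 3 & 33 & 14
\end{tabular}
\end{center}
In two variables $\mu(2,d)=\sum_{e\geq0}\max(d-3-4e,0)$.
\end{example}

\begin{example}[Hilbert function $(1,2,3,4,4,3,2,1)$]
Let $F$ be a general binary form of degree seven. Then $T_6(F)$ is a hyperplane in $P_6$, and $T_j(F)=P_j$ for $j\leq5$. Fix $G\in P_6\setminus T_6(F)$. By rescaling and Lemma~\ref{lem:initial}, every polynomial with top degree form $F$ lies in $\GG F$ or in $\GG(F+G)$. These orbits differ by Proposition~\ref{prop:criterion}. So exactly two algebras arise, and only one of them is canonically graded.
\end{example}

\begin{example}[characteristic two]\label{ex:two}
Let $k$ be algebraically closed of characteristic two and let $(n,d)=(3,5)$. The formula of Theorem~\ref{main:dim} would give $12$ moduli. The proof of Theorem~\ref{main:graded} shows that $\dim K_4(F)\geq s_2-n=3$, so $\dim T_4(F)\leq12$ for all $F$. By Lemma~\ref{lem:initial}, the image of a $\GG$-orbit in the $36$-dimensional space $P_5\oplus P_4$ has dimension at most $12+\dim(\GL_3\times k^*)=22$. So there are at least $14$ moduli, and Theorem~\ref{main:dim} needs some assumption on the characteristic.
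\end{example}

\end{document}
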